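\documentclass[letterpaper,11pt]{article}
\usepackage[letterpaper,hmargin=3cm,vmargin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
{\theoremstyle{definition}
\newtheorem{hyp}{Hypothesis}
\newtheorem*{rem}{Remark}}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathcal W}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Fhat}{\widehat{\mathcal F}}
\newcommand{\Gdual}{\Gamma^\#}
\newcommand{\eps}{\varepsilon}

\title{Asymptotics for Fermi curves:\\
a short proof for magnetic potentials of any size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Far from the real points, the complex Fermi curve of a periodic
Schr\"odinger operator in the plane consists of two sheets joined by small
handles. De Oliveira proved two quantitative theorems to this effect for
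small magnetic potentials. We give a short, self-contained proof of both.
A factorization removes the magnetic potential from the leading part of the
operator, and a single $2\times2$ determinant then describes the sheets and
the handles. The smallness assumption is not needed.
\end{abstract}

\section{Introduction}

Feldman, Kn\"orrer and Trubowitz \cite{FKT} developed a theory of Riemann
surfaces of infinite genus built from a compact piece, plane domains and
handles. Among their examples are the Fermi curves of periodic electric
potentials, which had also been analysed by Krichever \cite{Kr}. De Oliveira
\cite{deO} extended the two asymptotic theorems behind this example to small
magnetic potentials, and left the case of large ones open.

His proof, the only one known to us, treats the first-order magnetic term as
a perturbation of the Laplacian. The effect of this term does not decay at
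large imaginary momentum. Hence the potential must be small, and the
coefficients of the defining equations must be expanded to several orders,
with separate bounds for the derivatives of each order. Those estimates fill
most of \cite{deO}. Here we remove the term exactly, and the expansions become
unnecessary. No result of \cite{deO} or \cite{FKT} is used.

Our tools have well-known sources. The factorization of the Pauli operator
goes back to \cite{AC,DN}. Birman and Suslina \cite{BS} used it at complex
momentum to prove absolute continuity for magnetic potentials of any size,
and \cite{GMN} studies Fermi curves of purely magnetic Pauli operators.
First-order systems with oscillating off-diagonal potentials are used in
inverse problems \cite{Bu}, and \cite{GT} reduces the magnetic
Schr\"odinger equation to such a system. The qualitative asymptotics of
spectral curves of periodic Dirac operators are studied in \cite{Sch,BPP};
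see also the survey \cite{Ta}. Estimating the square of an operator in
weighted Fourier norms is familiar from one-dimensional spectral gaps
\cite{GK,DM}. Finally, the plan of passing to a finite determinant and
applying a Morse lemma is that of \cite{FKT,deO}. Our contribution is to
combine these ideas so that all the required rates follow from one
elementary inequality, \eqref{osc} below.

We now fix the setting. Let $\Gamma\subset\R^2$ be a lattice, let
$\Gdual=\{b\in\R^2 \mid b\cdot\Gamma\subset2\pi\mathbb Z\}$, and let
$A=(A_1,A_2)$ and $V$ be complex-valued and $\Gamma$-periodic. For $k\in\C^2$
consider
\[ H_k=(i\nabla+A-k)^2+V \]
on the Sobolev space $H^2(\R^2/\Gamma)$. The lifted Fermi curve is
\[ \Fhat=\Fhat(A,V)=\{k\in\C^2\mid \ker H_k\ne0\}. \]
With $e_b(x)=e^{ib\cdot x}$ we have $H_{k+b}=e_{-b}H_ke_b$ for $b\in\Gdual$, so
$\Fhat$ is $\Gdual$-periodic. Adding a constant vector to $A$ only
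translates $\Fhat$. As in \cite{deO}, we normalize $A$ to have mean zero.

\medskip
\noindent{\bf Main result.} \emph{Let $A$ and $V$ be sufficiently regular, of
any size. For large $|\mathrm{Im}\,k|$ the curve $\Fhat(A,V)$ is a graph over
the free curve $\Fhat(0,0)$, except near the double points of the latter.
Near a double point indexed by $d\in\Gdual$ it has the equation $z_1z_2=t_d$
in nearly affine coordinates, and $t_d=O(|d|^{-4})$.}
\medskip

The precise statements are Theorems \ref{t:reg} and \ref{t:hand}. There are
three steps.
\begin{itemize}
\item We rewrite $H_k\varphi=0$ as a first-order system whose potentials do
not depend on $k$.
\item We eliminate all Fourier modes but one in each component. This gives a
defining equation $w_1w_2+O(|d|^{-1})=0$, and equations of this form cover the
whole region of large $|\mathrm{Im}\,k|$.
\item Rouch\'e's theorem gives the graphs, and factoring a quadratic form gives
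the handles.
\end{itemize}

Notation is collected in \S\ref{s:free} and the theorems are stated in
\S\ref{s:main}. The first two steps occupy \S\ref{s:dirac} and \S\ref{s:eqn},
and the third occupies \S\ref{s:reg} and \S\ref{s:hand}. The Morse lemma is
proved in Appendix \ref{s:morse}.

\section{The free Fermi curve and the $\eps$-tubes}\label{s:free}

For $\nu\in\{1,2\}$ put $\nu'=3-\nu$ and
\[ \zeta_\nu(k)=k_1+i(-1)^\nu k_2,\qquad N_{b,\nu}(k)=\zeta_\nu(k+b),\qquad
\theta_\nu(b)=\tfrac12\big((-1)^\nu b_2+ib_1\big). \]
Note that $|\zeta_\nu(b)|=|b|$ for real $b$. When $A$ and $V$ vanish,
$H_ke_b=N_{b,1}(k)N_{b,2}(k)e_b$. Thus $\Fhat(0,0)$ is the union of the lines
$N_{b,\nu}=0$.

Let $2\Lambda$ be the minimal length of a nonzero element of $\Gdual$, and fix
$0<\eps<\Lambda/6$. Write $v=\mathrm{Im}\,k\in\R^2$ and set
\[ T_\nu(b)=\{k\mid |N_{b,\nu}(k)|<\eps\},\qquad T_b=T_1(b)\cup T_2(b),\qquad
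\mathcal K_\rho=\{k\mid |v|\le\rho\}. \]
We denote by $\Delta_r$ the open bidisc $\{|z_1|<r,\ |z_2|<r\}$, and by $pr$ the
map $k\mapsto k_2$.

We also need the Voronoi cells
\[ \mathcal V_\nu=\{\omega\in\C\mid |\omega|\le|\omega+\zeta_\nu(b)|
\text{ for all }b\in\Gdual\}. \]
Let $Q_\nu$ be the open $\Lambda/2$-neighbourhood of $\mathcal V_\nu$, and let
$Q=Q_1\times Q_2$. The set $Q$ is bounded and convex, and it contains
$\Delta_{3\Lambda/2}$. On $\mathcal V_\nu$ we have
$|\omega+\zeta_\nu(b)|\ge|b|/2$. Consequently,
\begin{equation}\label{denom}
|\omega+\zeta_\nu(b)|\ge\frac{|b|-\Lambda}2\ge\frac{|b|}4
\qquad\text{for }\omega\in Q_\nu,\ b\in\Gdual\setminus\{0\}.
\end{equation}

\section{Main results}\label{s:main}

Let $\la b\ra=1+|b|$, and let $\W^s$ be the space of Fourier series
$f=\sum_{b\in\Gdual}\hat f(b)e_b$ with
\[ \|f\|_s=\sum_{b\in\Gdual}\la b\ra^s|\hat f(b)|<\infty. \]
For vector-valued $f$ we add the norms of the components. Since
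$\la b+c\ra\le\la b\ra\la c\ra$, the space $\W^s$ is a Banach algebra for
$s\ge0$. Its elements are of class $C^s$ when $s\ge0$ is an integer.

\begin{hyp}\label{h}
$A_1,A_2\in\W^2$, $V\in\W^1$ and $\hat A(0)=0$.
\end{hyp}

This hypothesis is in force from now on. The constants $C$, the constants in
$O(\cdot)$, and the meaning of ``large'' depend only on $\Gamma$, $\eps$ and
upper bounds for $\|A\|_2$ and $\|V\|_1$.

\begin{thm}[The regular piece]\label{t:reg}
Let $\rho$ be large and $\nu\in\{1,2\}$. Then $pr$ maps
\[ \mathcal M_\nu=\big(\Fhat\cap T_\nu(0)\big)\setminus
\Big(\mathcal K_\rho\cup\bigcup_{b\in\Gdual\setminus\{0\}}T_b\Big) \]
biholomorphically onto a set $\Omega\subset\C$. This set contains
\[ \big\{y\ \big|\ |y|>\rho+\eps\text{ and }|y+(-1)^\nu\theta_\nu(b)|>\eps
\text{ for all }b\in\Gdual\setminus\{0\}\big\} \]
and is contained in
\[ \Big\{y\ \Big|\ |y+(-1)^\nu\theta_\nu(b)|>
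\frac12\Big(\eps-\frac{\eps^2}{40\Lambda}\Big)
\text{ for all }b\in\Gdual\setminus\{0\}\Big\}. \]
The inverse map is $y\mapsto(-i(-1)^\nu y-r(y),\,y)$, where $r$ is holomorphic
near $\Omega$ and $|r(y)|\le C/|y|\le2C/\rho$.
\end{thm}

\begin{thm}[The handles]\label{t:hand}
Let $\rho$ be large and let $d\in\Gdual$ satisfy $2|d|>\rho$. There are a number
$t_d\in\C$ with $|t_d|\le C/|d|^4$ and maps
\[ \phi_{d,1}:\overline\Delta_{\eps/2}\to T_1(0)\cap T_2(d),\qquad
\phi_{d,2}:\overline\Delta_{\eps/2}\to T_1(-d)\cap T_2(0) \]
with the following properties for $\nu\in\{1,2\}$.
\begin{itemize}
\item[\rm(i)] The map $\phi_{d,\nu}$ is biholomorphic onto its image, which
contains
\[ \big\{k\ \big|\ |N_{0,\nu}(k)|\le\eps/8\text{ and }
|N_{(-1)^{\nu'}d,\,\nu'}(k)|\le\eps/8\big\}. \]
Moreover,
\begin{align*}
D\phi_{d,\nu}&=\frac12\begin{pmatrix}1&1\\-i(-1)^\nu&i(-1)^\nu\end{pmatrix}
\big(I+O(|d|^{-2})\big),\\
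\phi_{d,\nu}(0)&=\big((-1)^{\nu'}i\theta_\nu(d),\,\theta_\nu(d)\big)+O(|d|^{-1}).
\end{align*}
\item[\rm(ii)] $\phi_{d,\nu}^{-1}(\Fhat)=
\{z\in\overline\Delta_{\eps/2}\mid z_1z_2=t_d\}$.
\item[\rm(iii)] $\phi_{d,1}(z_1,z_2)=\phi_{d,2}(z_2,z_1)-d$.
\end{itemize}
\end{thm}

\begin{rem}[Comparison with Theorems 1 and 2 of \cite{deO}]\

(a) The assumptions there are $\|(1+b^2)\hat A\|_{l^1}<2\eps/63$ and
$\|b^2\hat q\|_{l^1}<\infty$, where $q=(i\nabla\cdot A)+A^2+V$. They give
$A_1,A_2,q\in\W^2$ and hence $V\in\W^1$. So Hypothesis \ref{h} is weaker.

(b) Three misprints have been corrected. The condition $|y|>\rho+\eps$ is
printed as $8|y|>\rho$. That version fails even for $A=V=0$, where
$|v|=|y|$ on $\mathcal M_\nu$; ours covers $|y|>8\rho$. The domain of
$\phi_{d,2}$ is printed with $|z_2|\le\eps$, and the leading term of
$\phi_{d,2}(0)$ with the opposite sign. In both cases (iii) dictates the form
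given above.

(c) In \cite{deO} the function $r$ is written as $\beta+\tilde r$, with a
constant $|\beta|<\eps^2/(100\Lambda)$ and
$|\tilde r|\le\eps^3/(50\Lambda^2)+C/\rho$. Theorem \ref{t:reg} shows that
$\beta=0$ will do. One may also keep the constant specified there,
\[ \beta=-2i\sum_{b,c}\frac{\theta_{\nu'}(\hat A(-b))}{\theta_{\nu'}(b)}
\Big[\delta_{b,c}+\frac{\theta_{\nu'}(\hat A(b-c))}{\theta_{\nu'}(c)}\Big]
\theta_j(\hat A(c)), \]
where $b$ and $c$ range over the nonzero lattice points of a disc about $0$.
The coefficient from which $\beta$ is extracted has equal indices in its outer
factors, so $j$ should be $\nu'$. Then the $\delta_{b,c}$ terms cancel under
$b\mapsto-b$. Under the assumptions in (a) this leaves
$|\beta|\le\|\hat A\|_{l^1}^3/\Lambda^2<\eps^3/(50\Lambda^2)$, and both bounds
follow. With the printed index $j=\nu$ one still has
$|\beta|\le2\|\hat A\|_{l^1}^2/\Lambda<\eps^2/(100\Lambda)$, and $\beta$ can be
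absorbed in $C/\rho$, since $\rho$ is fixed in that theorem.
\end{rem}

\section{Reduction to a first-order system}\label{s:dirac}

Let $D_\nu=\zeta_\nu(-i\nabla)$ and $P_\nu=D_\nu+\zeta_\nu(k)$, so that
$P_\nu e_b=N_{b,\nu}(k)e_b$. Because $\hat A(0)=0$, the function
\[ \psi_\nu=\sum_{b\ne0}\frac{\zeta_\nu(\hat A(b))}{\zeta_\nu(b)}\,e_b\in\W^3 \]
solves $D_\nu\psi_\nu=\zeta_\nu(A)$. Let $B=\partial_1A_2-\partial_2A_1$ be the
magnetic field, and define
\[ p_1=e^{\psi_2-\psi_1}\in\W^3,\qquad p_2=(B-V)\,e^{\psi_1-\psi_2}\in\W^1,
\qquad X=\W^1\times\W^1. \]

\begin{lem}[First-order form]\label{l:dirac}
A point $k$ lies in $\Fhat$ if and only if the system
\begin{equation}\label{dirac}
P_1f_1=p_1f_2,\qquad P_2f_2=p_2f_1
\end{equation}
has a nonzero solution $f\in X$.
\end{lem}

\begin{proof}
Put $\pi=-i\nabla+k-A$. Then $[\pi_1,\pi_2]=iB$ and
$\zeta_\nu(\pi)=P_\nu-\zeta_\nu(A)=e^{\psi_\nu}P_\nu e^{-\psi_\nu}$. Therefore
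\[ H_k=\zeta_2(\pi)\zeta_1(\pi)+V-B
=e^{\psi_2}\big(P_2\,p_1^{-1}P_1-p_2\big)e^{-\psi_1}. \]
Suppose that $0\ne\varphi\in H^2$ and $H_k\varphi=0$. Then
$f_1=e^{-\psi_1}\varphi\in H^2$ and $f_2=p_1^{-1}P_1f_1\in H^1$ solve
\eqref{dirac}. The symbol of $P_\nu$ is comparable to $|b|$ for large $b$, so
$P_\nu$ gains one derivative in both scales $H^s$ and $\W^s$. From
$p_2f_1\in H^1$ we get $f_2\in H^2$. By the Cauchy--Schwarz inequality
$H^2\subset\W^0$. Thus the right sides of \eqref{dirac} are in $\W^0$, and
$f\in X$.

Conversely, let $0\ne f\in X$ solve \eqref{dirac}. The first equation gives
$f_1\in\W^2\subset H^2$. It also gives $f_1\ne0$, as $p_1$ has no zeros. Hence
$e^{\psi_1}f_1$ is a nonzero element of $\ker H_k$.
\end{proof}

\section{Local defining equations}\label{s:eqn}

The next lemma contains all the estimates on the operator that we need.

\begin{lem}[Defining equation]\label{l:eqn}
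For every large $d\in\Gdual$ there is a holomorphic $2\times2$ matrix $S(w)$ on
$Q$ such that, uniformly on $Q$,
\begin{equation}\label{est}
S=O(|d|^{-1}),\qquad \frac{\partial S}{\partial w_j}=O(|d|^{-2}),\qquad
S_{12}=O(|d|^{-3}),
\end{equation}
and the following holds. If $b',b''\in\Gdual$, $b''-b'=d$ and
$w=(N_{b',1}(k),N_{b'',2}(k))\in Q$, then $k\in\Fhat$ if and only if
\[ F_d(w):=(w_1-S_{11}(w))(w_2-S_{22}(w))-S_{12}(w)S_{21}(w)=0. \]
In particular, $F_d(w)=w_1w_2+O(|d|^{-1})$ on $Q$.
\end{lem}

\begin{proof}
{\tt Step 1 (invertibility).} By periodicity we may take $b'=0$ and $b''=d$.
Replacing $f_2$ by $e_df_2$ turns \eqref{dirac} into
\begin{equation}\label{sys}
(D_\nu+w_\nu)f_\nu=(Kf)_\nu\quad(\nu=1,2),\qquad\text{where}\quad
K=\begin{pmatrix}0&e_dp_1\\ e_{-d}p_2&0\end{pmatrix}.
\end{equation}
The inequality $\la b\ra\la b\pm d\ra\ge|d|$ gives
\begin{equation}\label{osc}
\|e_{\pm d}\,g\|_{-1}\le|d|^{-1}\|g\|_1.
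\end{equation}
Since $\|e_{\pm d}\,g\|_0=\|g\|_0$ and $p_1,p_2\in\W^1$, it follows that
\begin{equation}\label{K}
\|Kf\|_0\le C\|f\|_0,\qquad\|Kf\|_{-1}\le C|d|^{-1}\|f\|_1.
\end{equation}
Define $G=\mathrm{diag}(G_1,G_2)$ by $G_\nu e_0=0$ and
$G_\nu e_b=e_b/(w_\nu+\zeta_\nu(b))$ for $b\ne0$. By \eqref{denom}, $G$ depends
holomorphically on $w\in Q$, with $\partial G_\nu/\partial w_\nu=-G_\nu^2$, and
\begin{equation}\label{G}
\|Gf\|_{s+1}\le C\|f\|_s,\qquad
\Big\|\frac{\partial G}{\partial w_j}f\Big\|_{1}\le C\|f\|_{-1}.
\end{equation}
Put $L=GK$. By \eqref{K} and \eqref{G},
\[ \|Lf\|_1\le C\|f\|_0,\qquad\|Lf\|_0\le C|d|^{-1}\|f\|_1. \]
So, as operators on $X$, we have $L=O(1)$ and $L^2=O(|d|^{-1})$. For large $d$
the inverse
\[ R=(I-L)^{-1}=(I+L)(I-L^2)^{-1} \]
therefore exists on $X$. It is $O(1)$ and holomorphic in $w$.

{\tt Step 2 (the determinant).} Write $\mu f=\hat f(0)$, and regard $\C^2$ as
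the space of constants in $X$. Let $f\in X$ and $\alpha=\mu f$. The nonzero
Fourier modes of \eqref{sys} say that $f-\alpha=Lf$, that is, $f=R\alpha$. The
zero mode says that $\mathrm{diag}(w_1,w_2)\alpha=\mu Kf$. Moreover
$\mu R\alpha=\alpha$ for every $\alpha\in\C^2$, because $\mu L=0$. Thus
\eqref{sys} has a nonzero solution exactly when
$\det(\mathrm{diag}(w_1,w_2)-S)=0$, where
\[ S=\mu KR\,|_{\C^2}. \]
By Lemma \ref{l:dirac} this is the asserted equation.

{\tt Step 3 (estimates).} As $|\mu g|\le\|g\|_{-1}$, the map $\mu K:X\to\C^2$ is
$O(|d|^{-1})$ by \eqref{K}. This proves the first bound in \eqref{est}. Next,
\[ \frac{\partial S}{\partial w_j}
=(\mu K)\,R\,\Big(\frac{\partial G}{\partial w_j}K\Big)R\,|_{\C^2}. \]
The second bracket is $O(|d|^{-1})$ on $X$, by \eqref{K} and \eqref{G}. This
proves the second bound.

For the third, write $R=I+L+L^2+L^3+L^4R$. The last term contributes
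$O(|d|^{-3})$ to $S$. The operator matrices $KL$ and $KL^3$ are diagonal, so
they do not contribute to $S_{12}$. The term $I$ contributes
$\hat p_1(-d)$, which is $O(|d|^{-3})$ since $p_1\in\W^3$. There remains the
contribution $\mu(e_dp_1G_2\,e_{-d}p_2\,G_1e_dp_1)$ of $L^2$. By \eqref{denom}
its modulus is at most
\[ C\sum_{a+b+c=-d}\frac{|\hat p_1(a)|\,|\hat p_2(b)|\,|\hat p_1(c)|}
{\la a+d\ra\la c+d\ra}\le\frac{C}{|d|^3}\,\|p_1\|_2^2\,\|p_2\|_1, \]
because each of $\la a\ra\la a+d\ra$, $\la c\ra\la c+d\ra$ and
$\la a\ra\la b\ra\la c\ra$ is at least $|d|$.
\end{proof}

Before turning to the theorems we check that the tubes contain the whole
curve at infinity.

\begin{prop}[Localization in the tubes]
For large $\rho$ we have
$\Fhat\setminus\mathcal K_\rho\subset\bigcup_{b\in\Gdual}T_b$.
\end{prop}

\begin{proof}
Given $k\in\Fhat\setminus\mathcal K_\rho$, choose $b'$ and $b''$ so that
$w_1=N_{b',1}(k)$ and $w_2=N_{b'',2}(k)$ have minimal modulus. Then $w\in Q$.
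With $d=b''-b'$ we have $\overline{w_1}-w_2=-2i\zeta_2(v)-\zeta_2(d)$, so
$|d|=2|v|+O(1)$. Lemma \ref{l:eqn} now gives $|w_1w_2|\le C/\rho<\eps^2$.
\end{proof}

\section{The regular piece}\label{s:reg}

\begin{proof}[Proof of Theorem \ref{t:reg}]
{\tt Step 1 (defining equation).} We use the coordinates $\omega=N_{0,\nu}(k)$
and $y=k_2$, in which $k=(\omega-i(-1)^\nu y,\,y)$. Then
$\big||v|-|y|\big|\le|\omega|$ and
\[ N_{b,\nu'}(k)=\omega+s_b(y),\qquad s_b(y)=\zeta_{\nu'}(b)-2i(-1)^\nu y,\qquad
|s_b(y)|=2|y+(-1)^\nu\theta_\nu(b)|. \]
Given $y_0$ with $|y_0|>\rho-\eps$, choose $c\in\Gdual$ minimizing
$|s_c(y_0)|$. Then $s_c(y_0)\in\mathcal V_{\nu'}$ and $|c|=2|y_0|+O(1)$; in
particular $c\ne0$. For $|\omega|<\eps$ and $|y-y_0|<\eps$ we have
$\omega\in Q_\nu$ and $\omega+s_c(y)\in Q_{\nu'}$, because $3\eps<\Lambda/2$.
Apply Lemma \ref{l:eqn} with $(b',b'')=(0,c)$ if $\nu=1$, and with $(c,0)$ if
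$\nu=2$. It shows that in this region $\Fhat$ is the zero set of a holomorphic
function
\begin{equation}\label{reg}
\omega\,(\omega+s_c(y))+O(|y_0|^{-1}).
\end{equation}

{\tt Step 2 (existence and uniqueness).} Consider the open set
\[ U=\{y\mid |y|>\rho-\eps\text{ and }|s_b(y)|>\eps/2\text{ for all }b\ne0\}, \]
and let $y_0\in U$. On the disc $|\omega|\le\eps/4$ we have
$|\omega+s_c(y_0)|>\eps/4$. So on its boundary the main term of \eqref{reg} at
$y=y_0$ has modulus greater than $\eps^2/16$. For large $\rho$, Rouch\'e's
theorem shows that \eqref{reg} has exactly one zero $\omega=-r(y_0)$ in this
disc, and that it is simple. By \eqref{reg} again, $|r(y_0)|\le C/|y_0|$. Thus
\[ \Fhat\cap\{y\in U,\ |\omega|<\eps/4\}=\{\omega=-r(y),\ y\in U\}, \]
and $r$ is holomorphic on $U$ by the implicit function theorem. The map $pr$ is
a biholomorphism from this graph onto $U$.

{\tt Step 3 (the image).} Let $k\in\mathcal M_\nu$. Then $|\omega|<\eps$,
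$|y|>\rho-\eps$, and $|\omega+s_b(y)|\ge\eps$ for all $b\ne0$. Taking $y_0=y$ in
\eqref{reg} gives $|\omega|\le C/\rho$, which is less than
$\eps^2/(40\Lambda)<\eps/4$ for large $\rho$. Hence
\[ |s_b(y)|>\eps-\frac{\eps^2}{40\Lambda}>\frac\eps2\qquad\text{for all }b\ne0. \]
This proves the outer inclusion for $\Omega$. It also shows that
$\mathcal M_\nu$ lies in the graph of Step 2, which gives the claims about
$pr$ and its inverse.

Conversely, suppose that $|y|>\rho+\eps$ and $|s_b(y)|>2\eps$ for all $b\ne0$.
Then $y\in U$, and the point $k$ of the graph above $y$ has $|\omega|<\eps/4$.
So $k\in T_\nu(0)$ and $|v|>\rho$. For $b\ne0$ we have
$|N_{b,\nu'}(k)|>\eps$ and $|N_{b,\nu}(k)|\ge2\Lambda-|\omega|>\eps$. Therefore
$k\in\mathcal M_\nu$, which proves the inner inclusion.
\end{proof}

\section{The handles}\label{s:hand}

\begin{proof}[Proof of Theorem \ref{t:hand}]
{\tt Step 1 (Morse lemma).} We use the coordinates
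$w=(N_{0,1}(k),N_{d,2}(k))$. The inverse change of coordinates is
\[ k=\kappa(w)=\begin{pmatrix}i\theta_1(d)\\ \theta_1(d)\end{pmatrix}
+\frac12\begin{pmatrix}1&1\\ i&-i\end{pmatrix}w, \]
and $\kappa(\Delta_\eps)=T_1(0)\cap T_2(d)$. Let
$\sigma=(S_{11}(0),S_{22}(0))=O(|d|^{-1})$. For large $d$ we have
$\sigma+\Delta_{6\eps}\subset Q$. By \eqref{est},
$S_{jj}=\sigma_j+O(|d|^{-2})$ on $Q$, and so
\[ F_d(\sigma+x)=x_1x_2+O(|d|^{-2})\qquad\text{for }x\in\Delta_{6\eps}. \]
Apply Lemma \ref{l:morse} to this function of $x$, with $\eta=C|d|^{-2}$, and
set $\Psi=\sigma+\Phi$. Then $\Psi(0)$ is a critical point of $F_d$. With
$t_d=-F_d(\Psi(0))$ we have, on $\Delta_\eps$,
\begin{equation}\label{Psi}
F_d(\Psi(z))=z_1z_2-t_d,\qquad\Psi(z)=z+O(|d|^{-1}),\qquad D\Psi=I+O(|d|^{-2}).
\end{equation}

{\tt Step 2 (size of $t_d$).} Put $m_j=w_j-S_{jj}$, so that
$F_d=m_1m_2-S_{12}S_{21}$. At the critical point,
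\[ m_2\nabla m_1+m_1\nabla m_2=\nabla(S_{12}S_{21})=O(|d|^{-3}) \]
by \eqref{est}. The matrix with columns $\nabla m_1$ and $\nabla m_2$ is
$I+O(|d|^{-2})$, so $m_1$ and $m_2$ are $O(|d|^{-3})$ at that point. Evaluating
there,
\[ t_d=S_{12}S_{21}-m_1m_2=O(|d|^{-4}). \]

{\tt Step 3 (proof of (i)--(iii)).} For large $d$, \eqref{Psi} gives
$\Psi(\overline\Delta_{\eps/2})\subset\Delta_\eps$, and Lemma \ref{l:morse} gives
\[ \Psi(\overline\Delta_{\eps/2})\supset\Psi(0)+\overline\Delta_{\eps/4}
\supset\overline\Delta_{\eps/8}. \]
Define $\phi_{d,1}=\kappa\circ\Psi$ on $\overline\Delta_{\eps/2}$. For $\nu=1$,
statements (i) and (ii) now follow from \eqref{Psi} and Lemma \ref{l:eqn}.

Define $\phi_{d,2}(z_1,z_2)=\phi_{d,1}(z_2,z_1)+d$, so that (iii) holds.
Translation by $d$ preserves $\Fhat$, and we have
$N_{b-d,\nu}(k+d)=N_{b,\nu}(k)$ and
\[ (i\theta_1(d),\theta_1(d))+d=(-i\theta_2(d),\theta_2(d)). \]
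Exchanging $z_1$ and $z_2$ exchanges the columns of the derivative. Hence the
statements for $\nu=2$ follow from those for $\nu=1$.
\end{proof}

\appendix
\section{Quantitative Morse lemma}\label{s:morse}

In this appendix $\C^2$ carries the maximum norm, and constants depend only on
$\eps$.

\begin{lem}\label{l:morse}
Let $F$ be holomorphic on $\Delta_{6\eps}$ with $|F(x)-x_1x_2|\le\eta$. If $\eta$
is small enough, there is a biholomorphism $\Phi$ from $\Delta_\eps$ onto an open
subset of $\Delta_{6\eps}$ such that $\xi=\Phi(0)$ is a critical point of $F$ and
\[ F(\Phi(z))=z_1z_2+F(\xi),\qquad\Phi(z)=z+O(\eta),\qquad D\Phi=I+O(\eta). \]
Furthermore,
$\Phi(\overline\Delta_{\eps/2})\supset\xi+\overline\Delta_{\eps/4}$.
\end{lem}

\begin{proof}
Suppose that $h$ is holomorphic near $\overline\Delta_r$ and that
$\|Dh-I\|\le\frac12$ on $\overline\Delta_r$. Then
\begin{equation}\label{inv}
|h(x)-h(x')|\ge\tfrac12|x-x'|\quad\text{on }\overline\Delta_r,\qquad
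h(\overline\Delta_r)\supset h(0)+\overline\Delta_{r/2}.
\end{equation}
Indeed, $x-h(x)$ is $\frac12$-Lipschitz, and $x\mapsto x-h(x)+z$ is a
contraction of $\overline\Delta_r$ into itself whenever $|z-h(0)|\le r/2$.

By Cauchy's estimates, the map $h=(\partial_2F,\partial_1F)$ satisfies
$h(0)=O(\eta)$ and $Dh=I+O(\eta)$ on $\overline\Delta_{5\eps}$. By \eqref{inv} it
has a zero $\xi=O(\eta)$. For $y\in\Delta_{4\eps}$, Taylor's formula with
integral remainder gives
\[ F(\xi+y)-F(\xi)=\alpha y_1^2+\beta y_1y_2+\gamma y_2^2, \]
where $\alpha$, $\beta-1$ and $\gamma$ are holomorphic in $y$ and $O(\eta)$. The
function $\lambda=\frac12\big(\beta+\sqrt{\beta^2-4\alpha\gamma}\,\big)
=1+O(\eta)$ is holomorphic and satisfies $\lambda+\alpha\gamma/\lambda=\beta$.
Therefore
\[ F(\xi+y)-F(\xi)=Z_1Z_2,\qquad\text{where}\quad
Z(y)=\Big(\lambda y_1+\gamma y_2,\ y_2+\frac\alpha\lambda\,y_1\Big). \]
We have $Z(0)=0$ and $Z(y)=y+O(\eta)$, so $DZ=I+O(\eta)$ on
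$\overline\Delta_{2\eps}$ by Cauchy's estimates. By \eqref{inv} and the inverse
function theorem, $Z$ has a holomorphic inverse
$Z^{-1}:\Delta_\eps\to\Delta_{2\eps}$. The map $\Phi=\xi+Z^{-1}$ has the
displayed properties. The last claim is \eqref{inv} applied to $\Phi$ with
$r=\eps/2$.
\end{proof}

\end{document}
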